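# A short proof that the halved Farey graph is immersed in every infinitely edge-connected graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knappe and Kurkofka proved that, up to immersion equivalence, the halved Farey graph is the unique infinitely edge-connected graph that is strongly immersed in every infinitely edge-connected graph. We give a short proof from first principles. If no infinite clique is immersed, we find an infinitely edge-connected vertex set that is minimal between two terminals. Such a set splits at each of its vertices into two sets of the same kind, and repeated splitting produces the halved Farey graph. We also give a short proof of their companion theorem on topological minors.

## 1. Introduction

Graphs are simple and may have any cardinality. A graph is *infinitely edge-connected* if it has at least two vertices and stays connected whenever finitely many edges are deleted.

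An *immersion* of $H$ in $G$ consists of an injection $\alpha\colon V(H)\to V(G)$, whose values are the *branch vertices*, and an $\alpha(a)$–$\alpha(b)$ path in $G$ for each edge $ab$ of $H$. These paths must be pairwise edge-disjoint, and none may have a branch vertex as an inner vertex. Thus all our immersions are *strong*. Two graphs are *immersion-equivalent* if each is immersed in the other.

For $n\ge 0$, let $P_n$ be the path through the multiples of $2^{-n}$ in $[0,1]$, in increasing order. The *halved Farey graph* is
$$\breve F=P_0\cup P_1\cup P_2\cup\cdots .$$
This is the graph defined recursively in [1], where $P_n$ is the blue path of order $n$. The paths $P_n$ are edge-disjoint, and any two vertices lie on all but finitely many of them. Hence $\breve F$ is infinitely edge-connected.

**Theorem 1** (Knappe and Kurkofka [1]). *The halved Farey graph is immersed in every infinitely edge-connected graph. Up to immersion equivalence, it is the only infinitely edge-connected graph with this property.*

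### Previous work

Kurkofka [2] proved that every infinitely edge-connected graph contains as a minor either the Farey graph or the $\aleph_0$-regular tree with an added apex vertex. Theorem 1 is the counterpart for immersions. Pitz, Real and Schaut [4] recently settled the minor problem for uncountable edge-connectivity.

The only proof of Theorem 1 that I know of is the original one, which is also the source cited in [4]. (That paper mentions a survey in a forthcoming book by Pitz, which I have not seen.) The original proof develops a theory of compound-separations, builds a nested set of them, and analyses a chain in this set obtained by Zorn's lemma. A further recursive decomposition into edge-disjoint subgraphs completes the argument. It takes ten lemmas and imports two structural results: tree-cut decompositions into edge-blocks [2, Theorem 5.1], and the existence of grain lines [3, proof of Theorem 5.4].

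### What is new

The contribution of this paper is a new proof of Theorem 1 at full strength, given in Section 2. It consists of four short lemmas and a greedy construction, and it quotes no other result. It uses no separation systems, tree-cut decompositions, grain lines or order types.

The new ingredient is the *irreducible pair*: a finite set $S$ of terminals, together with a minimal infinitely edge-connected set in which every terminal has infinitely many neighbours. A maximal choice of $S$ shows that such pairs exist. A minimal choice then gives one with exactly two terminals, and this can be split indefinitely.

Some ideas come from elsewhere. The initial reduction to graphs with no immersed $K^{\aleph_0}$ is from [1]. Lemma 2 below corresponds to special cases of Key Lemma 4.3 and Lemma 4.8 of [1], and is proved here directly. Irreducible pairs are modelled on the classical topological notion of a connected set irreducible between two points; see Knaster and Kuratowski [5].

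Section 3, which is independent of Section 2, gives a short proof of the second theorem of [1].

## 2. Proof of Theorem 1

Uniqueness follows from the first assertion. Indeed, if $H$ is another infinitely edge-connected graph immersed in all such graphs, then $H$ and $\breve F$ are immersed in each other.

So let $G$ be infinitely edge-connected. Since $\breve F$ is a subgraph of the countably infinite complete graph $K^{\aleph_0}$, **we may assume throughout that $K^{\aleph_0}$ is not immersed in $G$.**

Two vertices are *linked* in a graph if no finite set of edges separates them. This is an equivalence relation. Distinct vertices are linked if and only if they are joined by infinitely many edge-disjoint paths, since such paths can be chosen one at a time.

Call $A\subseteq V(G)$ *thick* if $G[A]$ is infinitely edge-connected. Every vertex of a thick set has infinitely many neighbours in it, so thick sets are infinite. A vertex $s$ *sees* $A$ if $s\notin A$ and $s$ has infinitely many neighbours in $A$. A set *sees* $A$ if each of its vertices does. We write $A+s$ for $A\cup\{s\}$ and $A-s$ for $A\setminus\{s\}$. Two facts are immediate:

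- **(T1)** If $A$ is thick and $s$ sees $A$, then $A+s$ is thick.
- **(T2)** A union of thick sets with a common vertex is thick.

### Deleting a vertex

**Lemma 1.** *Let $U\subseteq V(G)$. Suppose that any two vertices $u,u'\in U$ are linked in $G-X$ for every finite $X\subseteq U\setminus\{u,u'\}$. Then $U$ is finite.*

*Proof.* Suppose that $U$ is infinite. For $n=0,1,2,\dots$, choose a new vertex $u_n\in U$ that lies on none of the finitely many paths chosen so far. Then, for each $i<n$ in turn, choose a $u_i$–$u_n$ path that avoids all edges used so far and all $u_j$ with $j<n$ and $j\ne i$. These vertices and paths form an immersion of $K^{\aleph_0}$, a contradiction. ∎

For a thick set $A$ and a vertex $v\in A$, the *pieces* of $A-v$ are the equivalence classes of the relation "linked in $G[A-v]$". Every thick subset of $A-v$ lies in one piece.

**Lemma 2.** *If $A$ is thick and $v\in A$, then $A-v$ has only finitely many pieces. Each piece is thick and is seen by $v$.*

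*Proof.* Let $U$ consist of one vertex from each piece. Given $u\in U$, take infinitely many edge-disjoint $u$–$v$ paths in $G[A]$. Any $x\in U-u$ lies on only finitely many of them, as otherwise their initial segments would link $u$ to $x$ in $G[A-v]$. So $u$ is linked to $v$ in $G-X$ for every finite $X\subseteq U-u$. By transitivity, $U$ satisfies the hypothesis of Lemma 1. Hence there are only finitely many pieces.

A finite edge set that separates two vertices of $G[A-v]$ separates their entire pieces, so it contains every edge between those pieces. Thus the set $D$ of all edges between distinct pieces is finite.

Let $B$ be a piece. Each vertex of $B$ has infinitely many neighbours in $A$, and all but finitely many of them lie in $B$. So $B$ is infinite. For every finite edge set $F$, any two vertices of $B$ are joined by a path in $G[A-v]$ that avoids $F\cup D$, and this path stays in $B$. So $B$ is thick. Finally, since $A$ is thick, infinitely many edges join $B$ to $A\setminus B$. Those not in $D$ end at $v$, so $v$ sees $B$. ∎

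### Irreducible pairs

Call a pair $(A,S)$ *irreducible* if $A$ is thick, $S$ is a finite set that sees $A$, and $S$ sees no thick proper subset of $A$. The example to keep in mind is $G=\breve F$ with $S=\{0,1\}$ and $A=V(\breve F)\setminus S$.

**Lemma 3.** *There is an irreducible pair.*

*Proof.* Call a finite set of vertices *good* if it sees some thick set. The empty set is good, since it sees $V(G)$.

Suppose that $S_0\subsetneq S_1\subsetneq\cdots$ are good, and let $U$ be their union. Given distinct $u,u'\in U$ and a finite $X\subseteq U\setminus\{u,u'\}$, some $S_n$ contains $X+u+u'$. Let $B$ be a thick set seen by $S_n$. Then $B+u+u'$ is disjoint from $X$ and thick by (T1), so $u$ and $u'$ are linked in $G-X$. This contradicts Lemma 1.

Hence there is an inclusion-maximal good set $S$. Let $A$ be a thick set that it sees. Suppose that $S$ also sees a thick set $B\subsetneq A$, and pick $v\in A\setminus B$. By Lemma 2, the piece of $A-v$ containing $B$ is thick and is seen by $S+v$. This contradicts the maximality of $S$. So $(A,S)$ is irreducible. ∎

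**Lemma 4.** *Let $(A,S)$ be irreducible and let $v\in A$. Then there are disjoint sets $A_1,A_2\subseteq A-v$ and disjoint non-empty sets $S_1,S_2\subseteq S$ such that $(A_1,S_1+v)$ and $(A_2,S_2+v)$ are irreducible.*

*Proof.* Let $A_1,\dots,A_k$ be the pieces of $A-v$. By Lemma 2 there are finitely many, so each vertex of $S$ sees at least one of them. Partition $S$ into possibly empty sets $S_1,\dots,S_k$ such that $S_i$ sees $A_i$. By irreducibility, no $S_i$ equals $S$. So at least two of them, say $S_1$ and $S_2$, are non-empty.

By Lemma 2, $A_i$ is thick and is seen by $S_i+v$. Suppose that $S_i+v$ sees a thick set $B\subseteq A_i$. Then
$$A'=(B+v)\cup\bigcup_{j\ne i}(A_j+v)$$
is a subset of $A$ that is thick by (T1) and (T2). It is seen by $S$, because $S_i$ sees $B$ and $S_j$ sees $A_j$ for $j\neq i$. Hence $A'=A$, which means that $B=A_i$. So $(A_i,S_i+v)$ is irreducible. ∎

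### The immersion

By Lemma 3, we can choose an irreducible pair $(A,S)$ with $|S|$ as small as possible. Apply Lemma 4 with any $v\in A$. It shows that $|S|\ge2$ and, by the choice of $(A,S)$, that
$$2|S|\le(|S_1|+1)+(|S_2|+1)\le |S|+2 .$$
Therefore $|S|=2$.

We now construct an immersion of $\breve F$ in stages $n=0,1,2,\dots$. At the start of stage $n$, we have defined $\alpha$ injectively on $V(P_n)$ and chosen paths for the edges of $P_0,\dots,P_{n-1}$. We also have a set $A_e$ for each edge $e$ of $P_n$, with the following property.

> $(\ast)$ The sets $A_e$ for $e\in E(P_n)$ are pairwise disjoint and avoid $\alpha(V(P_n))$. For each edge $e=ab$ of $P_n$, the pair $(A_e,\{\alpha(a),\alpha(b)\})$ is irreducible.

To begin, let $\alpha(0)$ and $\alpha(1)$ be the two vertices of $S$, and put $A_e=A$ for the only edge $e$ of $P_0$.

In stage $n$, treat the edges $e=ab$ of $P_n$ one at a time. Put $c=(a+b)/2$, so that $ac$ and $cb$ are edges of $P_{n+1}$.

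1. The set $A_e+\alpha(a)+\alpha(b)$ is thick by (T1). As the path for $e$, choose an $\alpha(a)$–$\alpha(b)$ path within this set that avoids the finitely many edges used so far.
2. Choose $\alpha(c)$ in the infinite set $A_e$ so that it lies on none of the paths chosen so far, including the path for $e$.
3. Apply Lemma 4 to $(A_e,\{\alpha(a),\alpha(b)\})$ with $v=\alpha(c)$. The sets $S_1$ and $S_2$ must be $\{\alpha(a)\}$ and $\{\alpha(b)\}$ in some order. So we obtain disjoint sets $A_{ac},A_{cb}\subseteq A_e-\alpha(c)$ such that $(A_{ac},\{\alpha(a),\alpha(c)\})$ and $(A_{cb},\{\alpha(c),\alpha(b)\})$ are irreducible.

After stage $n$, the map $\alpha$ is injective on $V(P_{n+1})$, and $(\ast)$ holds for $n+1$.

The chosen paths are edge-disjoint by step 1. The inner vertices of the path for $e$ lie in $A_e$, which contains no branch vertex at the time that path is chosen. By step 2, no later branch vertex lies on that path either. We have therefore immersed $\breve F$ in $G$, and Theorem 1 is proved. ∎

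## 3. The companion theorem on topological minors

Knappe and Kurkofka also showed that, for topological minors, no countable list of graphs can play the role of $\breve F$.

**Theorem 2** ([1, Theorems 2 and 3.1]). *For any infinitely edge-connected graphs $H_1,H_2,\dots$, there is an outerplanar infinitely edge-connected graph that contains no subdivision of any $H_i$.*

We use their generalised halved Farey graphs and their idea of diagonalising over path lengths. A degree count replaces their analysis of grain lines.

*Proof.* Write $\|Q\|$ for the number of edges of a path $Q$. In each $H_i$, fix two distinct vertices and edge-disjoint paths $Q^i_1,Q^i_2,\dots$ between them. For $n\ge1$, put
$$\ell(n)=1+\max\{\|Q^i_j\| : i\le n,\ j\le 3n\}.$$
Then $\ell$ is non-decreasing and $\ell(n)\ge2$.

Let $L_0$ be the single edge from $0$ to $1$. For $n\ge 1$, let $L_n$ be the path through the multiples of $1/(\ell(1)\cdots\ell(n))$ in $[0,1]$, in increasing order. The graph $G=\bigcup_n L_n$ is infinitely edge-connected for the same reason as $\breve F$. It is outerplanar, because no two edges $ab$ and $cd$ satisfy $a<c<b<d$. It has two further properties.

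**(a)** *For each vertex $z$, only finitely many edges $ab$ jump over $z$, in the sense that $a<z<b$.*

Indeed, such edges lie on the finitely many paths $L_n$ that miss $z$.

**(b)** *If a path $R\subseteq G$ has both ends on $L_{n-1}$ and is not contained in $L_0\cup\dots\cup L_{n-1}$, then $\|R\|\ge\ell(n)$.*

Indeed, let $m\ge n$ be largest such that $R$ has an edge of $L_m$. The vertices in $V(L_m)\setminus V(L_{m-1})$ have degree two in $L_0\cup\dots\cup L_m$ and are not ends of $R$. So $R$ contains all $\ell(m)\ge\ell(n)$ edges of $L_m$ between some two consecutive vertices of $L_{m-1}$.

Now suppose that $G$ contains a subdivision $H'$ of $H_i$. Let $R_j\subseteq H'$ be the path corresponding to $Q^i_j$, and let $x<y$ be the common ends of these edge-disjoint paths. By (a), each vertex of $G$ in $[x,y]$ lies on all but finitely many $R_j$. It therefore has infinite degree in $H'$ and is not a subdividing vertex.

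An $x$–$y$ path with a vertex outside $[x,y]$ has an edge that jumps over $x$ or over $y$. So by (a) again, all but finitely many $R_j$ stay in $[x,y]$. Consequently $\|R_j\|=\|Q^i_j\|$ for all large $j$.

Choose $n\ge i$ so large that this equality holds for all $j\ge n$ and that $x,y\in V(L_{n-1})$. The vertex $x$ has degree at most $2n$ in $L_0\cup\dots\cup L_{n-1}$. Hence one of the $2n+1$ edge-disjoint paths $R_n,\dots,R_{3n}$, say $R_j$, is not contained in that graph. By (b) and the definition of $\ell$,
$$\ell(n)\le\|R_j\|=\|Q^i_j\|<\ell(n),$$
a contradiction. ∎
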